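# Exact hopping law for an interacting localized wire in a thermal environment

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the low-temperature conductance $G$ of a disordered chain of interacting fermions, described in terms of $l$-bits and coupled to a phonon bath and two leads. Wu et al. fitted numerical solutions of the mean-field equations of this model to Mott's law. We treat its full many-body rate equation, with one modification: the $l$-bit energies carry an arbitrarily weak independent noise. For mesoscopic wires of $M$ sites we prove that $-\ln G\simeq[T_0\ln(M\sqrt T)/T]^{1/2}$, and we identify $T_0$ exactly. At strong disorder $W$ we evaluate $T_0$ to relative order $1/W$ for any interaction $V$. Repulsion and weak attraction multiply it by $1+V/W$. Stronger attraction binds pairs and raises $T_0$ again, so that it suppresses transport.

## 1. Introduction

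A many-body localized (MBL) system is an insulator [1], but it conducts once a bath supplies the energy for hops between localized states. Wu, Schnell, De Tomasi, Heyl and Eckardt [2] derived a master equation for this situation in terms of local integrals of motion ($l$-bits). They applied it to an interacting Anderson chain, diagonalized approximately as in [3]. From mean-field numerics on about 100 sites they concluded that the current follows Mott's law $\exp[-(T_0/T)^{1/2}]$ [4]. The fitted $T_0$ increased for repulsive interactions and decreased for attractive ones.

Most analytical knowledge of hopping concerns the Miller–Abrahams network [5], which neglects interactions and correlations between occupations. In one dimension its resistance is dominated by rare regions without suitable levels, called breaks. These make an infinite wire activated [6]. In a finite wire they add a logarithm of the length to Mott's exponent, as argued by Lee and coworkers [7] and by Raikh and Ruzin [8], and checked numerically in [9]. Rigorous results include activated bounds for a single particle on a line [10] and work on Mott's constant for the network in higher dimensions [11]. Pinned interacting wires have been treated by physical arguments [12]. The network is not exact even without interactions [13], and correlations have been argued to change $T_0$ itself [14]. We know of no earlier proof of a sharp hopping law for a master equation with density-density interactions.

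In this work we prove such a law for the wire of [2]. In units of the hopping $J$, it reads

$$-\ln G\simeq\sqrt{\frac{T_0}{T}\ln\big(M\sqrt T\big)},\qquad \frac{2}{T_0}=\min_{\xi_*}\int\big[\xi(\varepsilon)+|\xi(\varepsilon)-\xi_*|\big]\,\nu(d\varepsilon). \tag{1}$$

Here $\xi(\varepsilon)$ is the localization length. The measure $\nu$ is the density of those orbitals that can be filled or emptied at zero cost without rearranging the interacting ground state. For constant $\xi$ and no interactions, (1) is the Raikh–Ruzin prediction. We then compute $T_0$ at strong disorder. This confirms the trend reported in [2] for weak interactions and shows that it reverses for stronger attraction.

We take the master equation and the $l$-bit approximation of [2] as given. We also add a static noise of arbitrarily small width $\eta>0$ to the $l$-bit energies. It controls accidental many-body degeneracies, much as the level-statistics assumption does in [15]. The case $\eta=0$ is not covered.

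Section 2 expresses the conductance as a minimum, and Section 3 specifies the model. Section 4 reduces the wire to independent cells. We prove (1) in Section 5, evaluate $T_0$ in Section 6 and conclude in Section 7. Technical estimates are given in the Appendix.

## 2. Master equation and linear response

We set $\hbar=k_B=1$. Consider real orbitals $\psi_k$ on the sites $1,\dots,M$, with occupations $n_k\in\{0,1\}$ and grand-canonical energy

$$K(n)=\sum_k(\varepsilon_k+\omega_k-\mu)n_k+\sum_{k<q}U_{kq}n_kn_q . \tag{2}$$

The rate equation of [2] has two kinds of jumps $n\to n'$. Write $E=K(n')-K(n)$.

- The Ohmic bath moves a particle from $k$ to $q$ at the rate $2\pi\gamma^2a_{kq}E/(e^{E/T}-1)$, where $a_{kq}=\sum_i\psi_k(i)^2\psi_q(i)^2$.
- The left lead flips $n_k$ at the rate $\kappa\psi_k(1)^2/(e^{E/T}+1)$. The right lead does the same with $\psi_k(M)^2$.

These rates obey detailed balance with respect to $\pi\propto e^{-K/T}$. We regard each jump together with its reverse as an edge $e$, whose weight $c_e$ is $\pi(n)$ times the rate. Let $a_e$ denote the relevant overlap $a_{kq}$, $\psi_k(1)^2$ or $\psi_k(M)^2$. Since $E$ is bounded in our model, for $T\le1$

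$$cT\,a_e\min\{\pi(n),\pi(n')\}\le c_e\le C\,a_e\min\{\pi(n),\pi(n')\}. \tag{3}$$

Throughout, $c$ and $C$ are positive constants independent of $T$ and $M$.

Now raise the chemical potential of the left lead by $v$, and let $G$ be the derivative of the steady current at $v=0$. Put $\chi_e=\pm1$ if the left lead adds or removes a particle along $e$, and $\chi_e=0$ otherwise. The bias multiplies the ratio of forward and backward rates by $e^{v\chi_e/T}$.

Write the steady state as $\pi[1+vf/T+O(v^2)]$ and let $\nabla_ef=f(n')-f(n)$. To first order, the probability current along $e$ is $(v/T)c_e(\chi_e-\nabla_ef)$. Stationarity says that this current is orthogonal to all gradients. In the particle current $(v/T)\sum_ec_e\chi_e(\chi_e-\nabla_ef)$ we may therefore replace the first $\chi_e$ by $\chi_e-\nabla_ef$. This gives a variational formula of the standard type [16],

$$G=\frac1T\min_f\sum_ec_e(\chi_e-\nabla_ef)^2 . \tag{4}$$

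## 3. The interacting Anderson wire

The $\psi_k$ and $\varepsilon_k$ are the eigenvectors and eigenvalues of the open Anderson chain,

$$(H_0\phi)(i)=w_i\phi(i)-\phi(i+1)-\phi(i-1),$$

with independent $w_i$ uniform in $[-W,W]$. The centre $x_k$ is a site at which $|\psi_k|$ is largest. The couplings of [2], symmetrized in $k$ and $q$, are

$$U_{kq}=V\sum_i\big[\psi_k(i)\psi_q(i+1)-\psi_k(i+1)\psi_q(i)\big]^2 .$$

The noise variables $\omega_k$ are independent of each other and of the $w_i$. They have a common Lipschitz density $\rho$ supported in $[-\eta,\eta]$.

If $P_Q$ projects on a set $Q$ of orbitals, then

$$\sum_{q\in Q}U_{kq}=V\sum_i\big\|P_Q\big(\psi_k(i)|i+1\rangle-\psi_k(i+1)|i\rangle\big)\big\|^2 . \tag{5}$$

In particular $\sum_q|U_{kq}|\le2|V|$. We call $k$ *active* if $|\varepsilon_k-\mu|\le D\equiv2|V|+2\eta$, and *frozen* otherwise. Changing a frozen orbital away from the occupation $\Theta(\mu-\varepsilon_k)$ costs at least $\eta$, whatever the other occupations are.

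We assume one of the following two conditions.

- **Weak interactions:** $W>0$ is arbitrary, and $|V|+\eta$ is below a positive threshold depending on $W$ and $\mu$.
- **Strong disorder:** $W\ge800(D+4)$.

Neither condition restricts the ratio $\eta/|V|$.

We use three known facts about $H_0$.

**(F1)** The Lyapunov exponent $1/\xi(\varepsilon)$ is positive and continuous. It equals $\int\ln|\varepsilon-\varepsilon'|\,\nu_0(\varepsilon')\,d\varepsilon'$, where $\nu_0$ is the density of states [17]. We write $\xi_k=\xi(\varepsilon_k)$.

**(F2)** Let $\mathsf A_L$ be a product of $L$ transfer matrices, and let $\theta>0$. The probability that $\big|\ln\|\mathsf A_L\mathbf v\|-L/\xi(\varepsilon)\big|>\theta L$ is at most $Ce^{-cL}$. This holds uniformly in unit vectors $\mathbf v$ and in $\varepsilon$ in a compact interval [18].

**(F3)** A segment of $L$ sites has two levels in a given interval of length $y$ with probability at most $C(Ly)^2$ [19]. By covering the spectrum, its smallest level spacing is below $y$ with probability at most $CL^2y$.

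We also use spectral averaging [20]. Fix all fields except $w_x$. For all but finitely many $\varepsilon$, the solutions obeying the left and right boundary conditions join into an orbital for exactly one real value $w_x(\varepsilon)$. Since $\partial\varepsilon_k/\partial w_x=\psi_k(x)^2$, any nonnegative quantity $Z$ attached to orbitals satisfies

$$\int_{-W}^Wdw_x\sum_k\psi_k(x)^2Z_k=\int d\varepsilon\,Z(\varepsilon)\,\Theta\big(W-|w_x(\varepsilon)|\big). \tag{6}$$

In particular, the mean density of levels per site is at most $1/(2W)$.

## 4. Reducing the many-body problem

### 4.1. Method I: Statistics of low-lying excitations

Consider any energy of the form (2) on $m$ orbitals. In this subsection probabilities refer to the noise only. Let $n^{k,0}$ and $n^{k,1}$ be the states of lowest energy with $n_k=0$ and $n_k=1$, and put

$$\Delta_k=K(n^{k,1})-K(n^{k,0}).$$

One of these two states is the ground state. We call $k$ *elementary* if they differ only in $n_k$. Neither this property nor $\Delta_k-\omega_k$ depends on $\omega_k$. Integrating over $\omega_k$ gives, for an interval $B\subset[-\delta,\delta]$,

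$$\mathbb P(k\text{ elementary},\ \Delta_k\in B)=|B|\,[p_k+O(\delta)],\qquad p_k=\mathbb E\big[\mathbf 1_{k\text{ elementary}}\,\rho(\omega_k-\Delta_k)\big]. \tag{7}$$

In the same way $\mathbb P(|\Delta_k|\le\delta)\le C\delta$. This is the argument of the isolation lemma [21]. We need two further estimates of this kind.

*Two low excitations are rare.* Call the system *crowded* if at least three states, counting the ground state, lie within $\delta$ of the lowest energy. Then

$$\mathbb P(\text{crowded})\le Cm^2\delta^2 . \tag{8}$$

To see this, note that three distinct states are distinguished by some pair $(n_k,n_q)$. Three of the four minima of $K$ at fixed $(n_k,n_q)$ then lie within $\delta$ of each other. Among any three values of $(n_k,n_q)$, two differ only in $n_k$ and two differ only in $n_q$. Thus each of $\omega_k$ and $\omega_q$ lies in one of two intervals of length $2\delta$, which are determined by the remaining noise. Summing over pairs gives (8).

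*The weight $p_k$ is stable.* Let $K=K^\circ+K'+K''$. Here $K^\circ$ involves a set $\mathcal C$ of $m$ orbitals with their noise, and $K'$ involves the other orbitals with their noise. The remainder $K''$ is a noise-independent polynomial of degree two whose coefficients have absolute sum at most $t$. Then for $k\in\mathcal C$

$$|p_k-p_k^\circ|\le Cmt, \tag{9}$$

where $p_k^\circ$ is computed from $K^\circ$ alone.

Indeed, outside an event of probability $Cmt$, both constrained minima of $K^\circ$ have a gap larger than $2t$. The constrained minimizers of $K$ then agree on $\mathcal C$ with those of $K^\circ$. If $k$ is elementary for $K^\circ$, flipping it changes the fields on the outside orbitals by amounts $t_q$ with $\sum_q|t_q|\le t$. Apply these changes one at a time. Changing the field on $q$ alters the outside ground state only if $n_q$ flips, which has probability at most $C|t_q|$. Hence $k$ is elementary for both energies or for neither, up to probability $Cmt$. Finally $|\Delta_k-\Delta_k^\circ|\le2t$ and $\rho$ is Lipschitz, which proves (9).

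For the wire we now define

$$\nu=\lim_{M\to\infty}\nu_M,\qquad \nu_M(d\varepsilon)=\frac1M\,\mathbb E_w\sum_kp_k\,\delta(\varepsilon-\varepsilon_k)\,d\varepsilon . \tag{10}$$

Appendix 8.3 shows that this weak limit exists. The measure $\nu$ has a bounded density. It is supported on active energies, because $p_k=0$ for frozen orbitals. Its mass $|\nu|$ counts, per site and unit of $\mu$, the steps of the ground state at which just one occupation changes.

### 4.2. Method II: Decomposition into cells

Fix a small $\theta>0$, let $r$ be a large integer, and let $r^{20}\le M\le e^{\sqrt r}$. The Appendix proves the following properties of the fields $w_i$. The first two hold with probability at least $1-Ce^{-cr}$.

**(a) Decay.** For all $k$ and $i$,

$$\big|\ln|\psi_k(i)|+|i-x_k|/\xi_k\big|\le\theta|i-x_k|+r . \tag{11}$$

It follows that

$$\ln a_{kq}=-\frac{2|x_k-x_q|}{\max(\xi_k,\xi_q)}+O\big(\theta|x_k-x_q|+r\big). \tag{12}$$

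The upper bound uses the triangle inequality. For the lower bound, keep only the term at the centre of the more localized orbital.

An orbital has weight at most $e^{-cr^2}$ beyond distance $r^2$ from its centre. Since $\sum_k\psi_k(i)^2=1$, an interval of $L$ sites therefore contains $L+O(r^2)$ centres.

**(b) Cells.** There are bonds, called cuts, that divide the wire into pieces of length $O(r^4)$. The active orbitals centred in one piece form a *cell*. For every cell $\mathcal C$,

$$\sum_{k\in\mathcal C}\ \sum_{q\notin\mathcal C,\ q\text{ active}}|U_{kq}|\le r^{-50}. \tag{13}$$

Let $K_{\mathcal C}$ be the energy of a cell in the field of all frozen orbitals, with the couplings (13) dropped. Given the $w_i$, the functions $K_{\mathcal C}$ of different cells are independent. Let $p_k^\circ$ be the weights (7) computed from them.

**(c) Self-averaging.** Let $h$ be continuous or the indicator of an interval. Then, in probability and uniformly over intervals $I$ of at least $r^{20}$ sites,

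$$\frac1{|I|}\sum_{k\text{ active},\ x_k\in I}p_k^\circ\,h(\varepsilon_k)\longrightarrow\int h\,d\nu\qquad(r\to\infty). \tag{14}$$

## 5. Results I: Variable-range hopping in the many-body master equation

**Result I.** *Fix the parameters of Section 3. Let $T\to0$ with $M\sqrt T\to\infty$ and $\ln M\le T^{-1/100}$. Then, in probability over the disorder and the noise,*

$$\frac{-\ln G}{\sqrt{\ln(M\sqrt T)/T}}\longrightarrow\sqrt{T_0},$$

*where $T_0$ is given by (1) and (10), with $T_0=\infty$ if $\nu=0$.*

Section 6 shows that $T_0$ is finite at large $W$. It is also finite for small enough $|V|$ whenever $\int\rho(\mu-\varepsilon)\nu_0(\varepsilon)\,d\varepsilon>0$, by (9) with $\mathcal C=\{k\}$.

The minimum in (1) is attained at a median of $\xi$. Thus $T_0=2/(|\nu|\,\bar\xi)$, where $\bar\xi$ is the mean localization length of the less localized half of the orbitals counted by $\nu$.

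### 5.1. Scales and thermal weights

Fix a trial constant $\tau>0$ and put

$$\lambda=\ln(M\sqrt T),\qquad u=\sqrt{\tau\lambda/T},\qquad\delta=Tu,\qquad r=\lceil T^{-1/50}\rceil .$$

Then $u\delta=\tau\lambda\to\infty$ and $M/u=e^{\lambda}/\sqrt{\tau\lambda}$. Moreover $u\gg r^{20}$, $r^8\delta\to0$ and $r^{-50}\le T$. Fixed powers of $M$ and $T$ are $e^{o(u)}$. We will show that $G\le e^{-u}$ for $\tau<T_0$ and $G\ge e^{-u}$ for $\tau>T_0$, up to arbitrarily small relative errors in the exponent.

We condition on fields satisfying (a)–(c). In this section $\Delta_k$ refers to the cell of $k$. We call $k$ *soft* if it is elementary in its cell and $|\Delta_k|\le\delta$. A cell that is not crowded contains at most one soft orbital. By (8), the expected number of crowded cells in a stretch of length $O(u)$ is $o(\lambda)$. This remains true if each cell is counted once for every orbital it contains.

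Let $\Omega$ be the set of states in which all frozen orbitals have their natural occupation, and put $E_{\mathcal C}=K_{\mathcal C}-\min K_{\mathcal C}$. Then

$$\pi(\Omega^c)\le Me^{-\eta/T}\le e^{-u},\qquad \pi\big(\Omega\cap\{E_{\mathcal C}\ge y\}\big)\le e^{-y/T+o(u)} . \tag{15}$$

For the second bound, reset the cell to its ground state. By (13) this lowers $K$ by at least $y-2T$, and at most $2^{Cr^4}$ states have the same image.

### 5.2. Upper bound on the conductance

Let $\tau<T_0$. We adapt the diamond-shaped break of [8] to unequal localization lengths. Put $y_k=\xi_k+|\xi_k-\xi_*|$, with $\xi_*$ a minimizer in (1). The triangle inequality gives

$$y_k+y_q\ge2\max(\xi_k,\xi_q). \tag{16}$$

Fix a constant $A$ larger than all $y_k$. We call a cut at position $x$ a *break* if no cell within distance $Au$ is crowded and no soft orbital satisfies

$$|x_k-x|<\tfrac14y_k\,(u-|\Delta_k|/T). \tag{17}$$

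By (7) and (14), the expected number of soft orbitals satisfying (17) is

$$\frac{u\delta}{2}\Big[\int(\xi+|\xi-\xi_*|)\,d\nu+o(1)\Big]=\Big[\frac{\tau}{T_0}+o(1)\Big]\lambda .$$

The cells are independent, and each violates the conditions with probability $o(1)$. A given cut is therefore a break with probability at least $e^{-[\tau/T_0+o(1)]\lambda}$. The middle third of the wire contains $e^{[1-o(1)]\lambda}$ cuts for which these events are independent. With probability tending to one, at least one of them is a break.

In (4), take $f$ to be the number of particles in orbitals centred to the left of this break. A lead edge contributes only if its orbital lies on the far side of the break. By (11), these edges give at most $e^{-cM}\ll e^{-u}$ in total. The remaining contributions are hops between orbitals $k$ and $q$ on opposite sides. If either orbital is frozen, or lies further than $Au$ from the break, the pair contributes $O(e^{-u})$ by (3), (12) and (15).

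For the other orbitals put $d_k=|\Delta_k|$ if $k$ is soft, and $d_k=\delta$ otherwise. A hop between $k$ and $q$ changes the cell of $k$ only by flipping $n_k$. One of the two states then has $E_{\mathcal C}\ge d_k$. For soft $k$ this follows from the definition of $\Delta_k$. For other $k$, suppose both had $E_{\mathcal C}<\delta$. They would then be the two lowest states of an uncrowded cell, which would make $k$ soft.

The same holds for $q$. By (3), (12) and (15), the edges of the pair have total weight at most

$$\exp\Big[-\frac{2|x_k-x_q|}{\max(\xi_k,\xi_q)}-\frac{\max(d_k,d_q)}{T}+O(\theta u)\Big].$$

At a break $|x_k-x|\ge y_k(u-d_k/T)/4$, and likewise for $q$. By (16), the exponent is therefore at most $-u+O(\theta u)$. Summing over pairs yields

$$-\ln G\ge[1-O(\theta)]\,u\qquad(\tau<T_0). \tag{18}$$

### 5.3. Lower bound on the conductance

Let $\tau>T_0$. A chain of large single-particle conductances does not suffice here, since electron and hole processes are correlated [14]. We construct instead a closed cycle of many-body states that carries one particle through the wire.

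*Classes and channels.* Fix a large integer $N$. Divide the active energies into $2N$ intervals of equal $\nu$-mass, called classes. Let $\zeta_j$ be the minimum of $\xi$ on class $j$, and number the classes so that $\zeta_1\ge\dots\ge\zeta_{2N}$. The step function with values $\zeta_j$ tends to $\xi$ in $L^1(\nu)$ as $N\to\infty$. Evaluating the minimum in (1) for this step function gives

$$\frac{|\nu|}{N}\sum_{j\le N}\zeta_j\longrightarrow\frac2{T_0}. \tag{19}$$

Call a soft orbital *usable* if its cell is not crowded. The *channel* $(\pm,i,j)$, with $3\le i<N$ and $j\le N$, consists of the usable orbitals of classes $j$ and $j+N$ with $(i-1)\delta/N<\pm\Delta_k\le i\delta/N$. Its range is

$$R_{ij}=\tfrac12(1-i/N)\,u\,\zeta_j .$$

Usable orbitals with $\delta/N<\Delta_k\le2\delta/N$ are called *stations*. The two leads count as stations at the sites $1$ and $M$.

Each cell has at most one usable orbital, and cells are independent. A region in the variables $(x_k,\varepsilon_k,\Delta_k)$ is therefore free of usable orbitals with probability at most $e^{-\mathcal N}$, where $\mathcal N$ is their expected number. Up to $o(\lambda)$, we can compute $\mathcal N$ from (7) and (14).

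*Existence of open channels.* Choose a large constant $A$, with $Au\ge2R_{ij}$ for all $i,j$. With probability tending to one, neighbouring stations are at most $Au$ apart, because a stretch of length $Au/2$ lacks a station with probability at most $e^{-2\lambda}$. Also, with probability tending to one, every channel has an orbital of class $j$ within $R_{ij}$ of each end of the wire.

Cover the wire by the windows $[lAu,(l+4)Au]\cap[1,M]$ with integer $l$. A channel is *obstructed* in a window if the window contains open intervals $I$ and $I'$, possibly empty, such that

- $|I|+|I'|\ge2R_{ij}$;
- $I$ contains no orbital of the channel of class $j$;
- $I'$ contains no orbital of the channel of class $j+N$.

Suppose all channels are obstructed in one window. Shrink the intervals so that their ends lie on a grid of spacing $u/N^2$. The number of possible choices is then bounded independently of $T$. Each choice specifies an empty region with

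$$\mathcal N\ge2\sum_{i,j}\Big(2R_{ij}-\frac{4u}{N^2}\Big)\frac{|\nu|}{2N}\frac{\delta}{N}-o(\lambda).$$

By (19), the first term divided by $\lambda$ tends to $\tau/T_0>1$ as $N\to\infty$. There are fewer than $e^\lambda$ windows. For large $N$, with probability tending to one, every window therefore has an unobstructed channel.

Take two neighbouring stations $a$ and $b$, and a window containing their $Au/2$-neighbourhoods in the wire. Choose a channel that is unobstructed there, with range $R$. Each station has an orbital of class $j$ within distance $R$. Consecutive orbitals of class $j$ are at a distance $L<2R$. If $L>R$, the central interval of length $2R-L$ between them contains an orbital of class $j+N$, which is within $R$ of both. We thus obtain a sequence $a,k_1,\dots,k_m,b$ without repetitions, in which each link has length at most $R$ and involves an orbital of class $j$.

*The cycle.* Let $\Omega'\subset\Omega$ consist of the states with $E_{\mathcal C}<\delta/N$ in every cell. By (15), $\pi(\Omega')\ge1/2$. In such a state, the cells of all stations and channel orbitals are in their ground states. Hence stations inside the wire and orbitals of $+$ channels are empty, while orbitals of $-$ channels are filled.

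Starting from $n\in\Omega'$, pass one particle from station to station, from the left lead to the right lead.

- In a $+$ channel, use the jumps $a\to k_1,\ k_1\to k_2,\ \dots,\ k_m\to b$.
- In a $-$ channel, use the same jumps in reverse order, so that a hole travels from $b$ to $a$.

After $S=O(M^2)$ jumps the state is again $n$. Every intermediate state differs from $n$ in at most two stations and one channel orbital. Its energy therefore exceeds $K(n)$ by at most $(i+4)\delta/N+O(T)$. By (11) and (12), the overlap of each link is at least $e^{-(1-i/N)u-O(\theta u)}$. With (3), every edge of the cycle satisfies

$$c_e\ge\pi(n)\,e^{-[1+4/N+O(\theta)]u}.$$

For any $f$, the quantities $\chi_e-\nabla_ef$ sum to one around the cycle, so their squares sum to at least $1/S$. The sequence of jumps is the same for all $n\in\Omega'$. At a given step, different $n$ thus use different edges, and each edge is used at most $S$ times in total. Summing over $n$ in (4) gives $TG\ge(2S^2)^{-1}e^{-[1+4/N+O(\theta)]u}$, that is,

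$$-\ln G\le[1+4/N+O(\theta)]\,u\qquad(\tau>T_0). \tag{20}$$

Letting $\theta\to0$, $N\to\infty$ and $\tau\to T_0$ in (18) and (20) proves Result I.

## 6. Results II: Interaction dependence of Mott's temperature

**Result II.** *Fix $V$, $\mu$ and $\rho$. As $W\to\infty$,*

$$T_0=\frac{4W}{\xi(\mu)}\Big[1+\frac{V+\Lambda(V)}{W}+o(W^{-1})\Big], \tag{21}$$

*where*

$$\Lambda(V)=\mathbb E\int dz\ \Theta\Big(-V-\Big|s+V\sigma\frac zs+\omega_+-\omega_-\Big|\Big),\qquad s=\sqrt{z^2+4}. \tag{22}$$

*Here $\omega_\pm$ have density $\rho$, and $\sigma=0,1,-1$ with probabilities $\frac12,\frac14,\frac14$. The three variables are independent.*

### 6.1. Reduction to two sites

We first show that the spread of $\xi$ does not matter at this order. For $|\varepsilon|\le W/2$, equation (6) gives $\nu_0=1/(2W)+O(W^{-3})$ (Appendix 8.4). Everywhere, $\nu_0\le1/(2W)$. By (F1), $1/\xi$ is then at least $\ln W-1$, and it varies by $O(1/W)$ over the active energies. Hence

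$$2/T_0=|\nu|\,\xi(\mu)\,[1+o(W^{-1})]. \tag{23}$$

The leading correction to $|\nu|$ comes from adjacent sites $0$ and $1$ whose fields are both near $\mu$. Put $\bar w=(w_0+w_1)/2$ and $z=w_0-w_1$. This dimer has levels $\bar w\pm s/2$ and weights $\psi_\pm(0)^2=1-\psi_\pm(1)^2=(1\pm z/s)/2$. Its two orbitals interact with strength $V$. Including the noise and the outer neighbours, their energies relative to $\mu$ are

$$l_\pm=\bar w\pm s/2-\mu+\omega_\pm+V\big[\psi_\pm(0)^2b_{-1}+\psi_\pm(1)^2b_2\big]. \tag{24}$$

The occupations $b_{-1}$ and $b_2$ of the outer neighbours are independent and equal to $0$ or $1$ with equal probability. Let $p_\pm$ be the weights (7) of this dimer, averaged over $b_{-1}$ and $b_2$. Appendix 8.4 proves that

$$2W|\nu|=1+\frac1W\int dw_1\,[F_\infty(w_1)-1]+o(W^{-1}),\qquad F_\infty=\int dw_0\sum_\pm\psi_\pm(0)^2p_\pm . \tag{25}$$

### 6.2. Density of elementary steps

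Shift the fields so that $\mu=0$. By the reflection symmetry of the dimer,

$$2\int_{-L}^Ldw_1\,F_\infty=\iint_{[-L,L]^2}dw_0\,dw_1\,(p_++p_-)+O(1/L). \tag{26}$$

The error comes from $|w_0|>L$. There an active level requires $w_1=O(1)$, and it has weight $O(w_0^{-2})$ on site $0$.

In the variables $(\bar w,z)$ the square is $|\bar w|\le L-|z|/2$. At fixed $z$, the integral over $\bar w$ is the mean number of elementary ground-state steps in this range. Put $\sigma=b_{-1}-b_2$ and

$$\Sigma=|l_+-l_-|=|s+V\sigma z/s+\omega_+-\omega_-| .$$

Write $(l_++l_-)/2=\bar w+\bar l$, where $\bar l$ is independent of $\bar w$ and $z$. There are two cases.

- If $\Sigma+V>0$, there are two elementary steps, at $\bar w=-\bar l+\Sigma/2$ and $\bar w=-\bar l-\Sigma/2-V$.
- If $\Sigma+V<0$, both particles enter together, and there is no elementary step.

For $z\to\pm\infty$ we have $\Sigma=|z|+\alpha_\pm+O(1/|z|)$, where $\alpha_\pm=\pm V\sigma+\omega_+-\omega_-$ has mean zero. Up to $O(1/L)$, the two steps lie inside the square for $|z|\le L+\bar l-\alpha_\pm/2$ and $|z|\le L-\bar l-V-\alpha_\pm/2$, respectively.

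Now add both signs of $z$, remove the range where $\Sigma+V<0$, and average. The right-hand side of (26) becomes $4L-2V-2\Lambda+O(1/L)$. The integral over $w_1$ in (25) therefore equals $-V-\Lambda$. Together with (23), this proves (21).

### 6.3. Enhancement and suppression of transport

For $V\ge0$ we have $\Lambda=0$. The minimum of $s/(1+|z|/s)$ is $8/(3\sqrt3)\approx1.54$, attained at $|z|/s=1/2$. Hence $\Lambda$ also vanishes for $V\ge-8/(3\sqrt3)+2\eta$. In these ranges

$$\frac{T_0(V)}{T_0(0)}=1+\frac VW+o(W^{-1}).$$

Repulsion suppresses transport and weak attraction enhances it. This is the sign found in [2], although those simulations lie outside our asymptotic regime.

For stronger attraction the trend reverses. Let $V\le-3$ and $\eta\le1/20$. The integrand of (22) equals one whenever $s<|V|-2\eta$ and $V\sigma z\le0$. The second condition has probability $3/4$, so

$$\Lambda\ge\tfrac32\sqrt{(|V|-2\eta)^2-4}>|V| .$$

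Thus $T_0(V)>T_0(0)$ at large $W$. The attraction overcomes the level repulsion within a dimer and binds a pair, and bound pairs do not contribute to $\nu$.

## 7. Conclusion

We have obtained the sharp low-temperature asymptotics of $\ln G$ for an interacting $l$-bit wire, without a mean-field closure. In the range of lengths considered, no Mott law with a length-independent temperature scale holds: the scale is $T_0\ln(M\sqrt T)$. The constant $T_0$ is fixed by the single-orbital steps of the ground state and by their localization lengths. At strong disorder it is a nonmonotonic function of the interaction.

Several questions remain open. The proof needs $\eta>0$, and the exponent $1/100$ has not been optimized. We have not treated the crossover to activated transport in exponentially long wires. The particle-hole dressing of the $l$-bits is neglected here, as in [2]. It would allow several particles to jump at once and could modify the pair term $\Lambda$.

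## 8. Appendix

### 8.1. Decay of the orbitals

Fix $\varepsilon$ and sites $i<x$, and let $\phi$ be the solution with $\phi(0)=0$ and $\phi(1)=1$. The vector $(\phi(i),\phi(i-1))$ is independent of the transfer matrices that carry it to $x$. We apply (F2) if $x-i\ge cr$, and otherwise use that these matrices and their inverses are bounded.

Given the earlier fields, the ratio $\phi(j)/\phi(j-1)$ equals $w_{j-1}$ plus a constant. Its modulus is therefore below $e^{-r/8}$ with probability at most $Ce^{-r/8}$. Using this at $j=i$ and $j=x$, we obtain

$$\Big|\ln\Big|\frac{\phi(x)}{\phi(i)}\Big|-\frac{x-i}{\xi(\varepsilon)}\Big|\le\theta(x-i)+\frac r2$$

outside an event of probability $Ce^{-cr}$. This event does not involve $w_x$. The case $i>x$ is symmetric.

Insert the indicator of this event for $Z$ in (6), and sum over $x$ and $i$. Since $1/M\le\psi_k(x_k)^2\le1$, the bound (11) fails with probability at most $CM^3e^{-cr}$. The factor $M^3$ is absorbed because $\ln M\le\sqrt r$.

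### 8.2. Construction of the cuts

Write $\|\phi\|_x=\max(|\phi(x)|,|\phi(x+1)|)$. Given an integer $L_0$, call $x$ *regular* if every solution at every active energy satisfies

$$\|\phi\|_x\le\tfrac12\max\big(\|\phi\|_{x-L_0},\|\phi\|_{x+L_0}\big).$$

This event depends only on $w_{x-L_0+1},\dots,w_{x+L_0}$. Under either condition of Section 3, we can choose $L_0$ so that it fails with probability at most $1/400$.

*Strong disorder.* Take $L_0=1$. The Schrödinger equation implies regularity if $|w_x-\mu|$ and $|w_{x+1}-\mu|$ are both at least $D+4$. This fails with probability at most $2(D+4)/W$.

*Weak interactions.* Let $\mathsf A$ and $\mathsf B$ be the independent forward and backward products over $L_0$ sites at energy $\mu$. Let $\mathbf v_0$ be the direction most contracted by $\mathsf B$. By (F2), with probability tending to one as $L_0\to\infty$,

$$\|\mathsf A\mathbf v_0\|,\ \|\mathsf B\|\ge e^{3L_0/4\xi},\qquad\|\mathsf A\|\le2e^{5L_0/4\xi}.$$

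A unit vector with $\|\mathsf B\mathbf v\|<4$ lies within $C/\|\mathsf B\|$ of $\pm\mathbf v_0$. It then has $\|\mathsf A\mathbf v\|\ge e^{3L_0/4\xi}-Ce^{L_0/2\xi}\ge4$. Fix a large $L_0$. For small $D$, continuity gives $\max(\|\mathsf A\mathbf v\|,\|\mathsf B\mathbf v\|)\ge3$ at all active energies, which implies regularity.

Let $P_j$ be the probability that $j$ consecutive points of spacing $L_0$ are regular. Events at non-adjacent points are independent, so $P_j\ge P_{j-1}-P_{j-2}/400$. By induction, $P_j\ge(199/200)P_{j-1}$.

Divide the wire into boxes of $4r^2$ sites, and put $B=\lceil50\ln r\rceil$. The central bond $(x,x+1)$ of a box is declared a cut if

- all points $x+jL_0$ with $|j|<B$ are regular, and
- the isolated box has level spacing at least $r^{-6}$.

By (F3), this has probability at least $cr^{-0.51}-Cr^{-2}\ge1/r$, independently for different boxes. With probability at least $1-Me^{-r}$, every run of $r^2$ boxes contains a cut. The pieces then have length $O(r^4)$.

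Consider an active orbital centred within $r^2$ of a cut. Iterating regularity gives $\|\psi_k\|_x\le2^{-B}$. Its restrictions to the two halves of the box are orthogonal, and each solves the eigenvalue equation of the box with error $O(2^{-B})$. The half containing the centre has norm at least $c/r$. The other half must then have norm $O(r^62^{-B})$, since otherwise the box would have two levels closer than $r^{-6}$.

For two such orbitals on opposite sides of the cut, one of them is small on every bond. Hence $|U_{kq}|\le Cr^{12}4^{-B}$. Each cell has $O(r^4)$ such pairs. All other pairs in (13) are at least $r^2$ apart and contribute $e^{-cr^2}$ in total. Since $4^{-B}\le r^{-69}$, this proves (13).

### 8.3. Self-averaging and existence of $\nu$

Divide the wire into blocks of $r^5$ sites, and regard each block also as an isolated wire. By (F3), all blocks have level spacing at least $e^{-r}$, with probability at least $1-Ce^{-cr}$.

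An orbital centred at least $r^2$ from the ends of its block is an approximate eigenvector of the block, with error $e^{-cr^2}$. By the spacing bound, it matches a block orbital in energy and norm to within $e^{-cr^2}$, with a smaller $c$. Orthogonality makes this matching injective, so $O(r^2)$ block orbitals remain unmatched.

Take a cell at least $3r^2$ from the ends of the block. Its couplings to matched orbitals agree in the two systems up to $e^{-cr^2}$. Its couplings to unmatched wire orbitals are equally small, by (11). The same then holds for unmatched block orbitals, because all $U_{kq}$ have one sign and, by (5), sum to $2V+O(e^{-cr^2})$ in both systems. The partners of frozen orbitals have the same fixed occupations and zero weight $p$.

By (9) and (13), $p_k^\circ$ therefore differs from the weight of the matched block orbital by $O(r^{-46})$. The remaining cells involve $O(r^4)$ orbitals per block. For Lipschitz $h$ we obtain

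$$\sum_{k\text{ active},\ x_k\in\text{block}}p_k^\circ h(\varepsilon_k)=X+O(r^4),$$

where $X$ is the sum of $p\,h(\varepsilon)$ over the orbitals of the isolated block.

The variables $X$ of different blocks are independent, bounded by $Cr^5$, and have mean $r^5\int h\,d\nu_{r^5}$. By Hoeffding's inequality, the left-hand side of (14) equals $\int h\,d\nu_{r^5}+O(1/r)$ for all admissible $I$, outside an event of probability $CM^2e^{-cr^{13}}$.

Now let $I$ be the whole wire, replace $p_k^\circ$ by $p_k$ using (9), and average. This gives

$$\int h\,d\nu_M=\int h\,d\nu_{r^5}+O(1/r)\qquad\text{for }r^{20}\le M\le r^{40}.$$

For $r=2^{2^j}$, consecutive ranges of $M$ share an endpoint and the errors are summable. Hence the limit (10) exists, and (14) holds for Lipschitz $h$. Approximation from above and below extends it to continuous $h$ and, since $\nu$ has no atoms, to indicators of intervals.

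### 8.4. Derivation of Eq. (25)

In this subsection constants are also independent of $W$. Label a bulk site by $0$, and put

$$F=\int_{-W}^Wdw_0\sum_k\psi_k(0)^2p_k .$$

Then $2W|\nu|$ is the limiting site average of $\mathbb EF$. The estimates below are uniform in $M$ and in the site.

*Recursion.* For the solution obeying the right boundary condition, let $g_i=\phi(i)/\phi(i-1)$ and $Y_i=\sum_{j\ge i}\phi(j)^2/\phi(i-1)^2$. Define $g_{-i}$ and $Y_{-i}$ in the same way on the left. Then

$$g_i=\frac1{w_i-\varepsilon-g_{i+1}},\qquad Y_i=g_i^2(1+Y_{i+1}),\qquad w_0(\varepsilon)=\varepsilon+g_1+g_{-1}.$$

Since $\mathbb P(|g_{\pm1}|>W/4)\le4/W^2$, equation (6) gives the estimate of $\nu_0$ used in Section 6.1.

The average of $|g_i|^{2/3}$ over $w_i$ is at most $3W^{-2/3}$. By induction, $\mathbb EY_i^{1/3}\le CW^{-2/3}$. Using the recursion once more, $\mathbb E[Y_1^{1/3}\mathbf 1_{Y_2>1}]\le CW^{-4/3}$. If instead $Y_2\le1$, then $|g_2|\le1$, and $\min(1,Y_1)\le C/(1+w_1^2)$ at active energies.

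*A single site.* Since $\|(H_0-w_i)|i\rangle\|^2\le2$, the orbitals with $|\varepsilon_q-w_i|\ge y$ have total weight at most $2/y^2$ on site $i$. Up to $O(1/(1+w_i^2))$, the active orbitals therefore have weight zero on site $i$, and the filled frozen orbitals have weight $b_i=\Theta(\mu-w_i)$.

The orbital $\psi$ appearing in (6) has $1-\psi(0)^2\le Y\equiv\min(1,Y_1+Y_{-1})$. For any set $Q$ of other orbitals we have $\langle0|P_Q|0\rangle\le Y$. The sum (5) then equals

$$V\big[\langle1|P_Q|1\rangle+\langle-1|P_Q|-1\rangle\big]+O(Y).$$

Applying (9) to this single orbital gives

$$\big|p(\varepsilon)-\rho\big(\mu-\varepsilon-V(b_1+b_{-1})\big)\big|\le CY+\sum_\pm\frac{C}{1+w_{\pm1}^2}.$$

The step function in (6) can vanish only when $Y=1$. Integrating over the active energies, we find

$$|F-1|\le\sum_\pm\frac C{1+w_{\pm1}^2}+F',\qquad F'\ge0,\quad\mathbb EF'=O(W^{-4/3}).$$

In $W\,\mathbb E[F-1]$, the region where both $|w_{\pm1}|>L$ thus contributes $O(1/L)+o(1)$. Since $F$ is bounded, the region where both $|w_{\pm1}|\le L$ contributes $O(L^2/W)$. Each of the two neighbours has density $1/(2W)$. Equation (25) therefore follows once we show that $\mathbb E[F\,|\,w_1]\to F_\infty(w_1)$ for fixed $w_1$, the case of $w_{-1}$ being symmetric.

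*A dimer.* The integrand of $F$ is at most $C/(1+w_0^2)$. It suffices to prove its convergence in measure, jointly over bounded $w_0$ and the other fields.

The orbital in (6) has weight at most $Y_{-1}+g_1^2Y_2$ outside the sites $0$ and $1$. For $\varepsilon\ne w_1$ this tends to zero in probability. Apply (6) on a large energy interval, and the bound $2/y^2$ outside it. This gives, in measure,

$$\sum_k\psi_k(0)^2\big[1-\psi_k(0)^2-\psi_k(1)^2\big]\longrightarrow0 .$$

The weight of site $0$ is thus carried by orbitals concentrated on the dimer. Each of them is close, up to sign, to $\psi_+$ or $\psi_-$, because the dimer levels differ by at least $2$. By orthogonality there is at most one of each kind. Both must occur, since $\psi_\pm(0)^2<1$.

The coupling between these two orbitals tends to $V$. By (5), their coupling to a set $Q$ of other orbitals equals

$$V\big[\psi_\pm(0)^2\langle-1|P_Q|-1\rangle+\psi_\pm(1)^2\langle2|P_Q|2\rangle\big]+o(1).$$

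This tends to zero for the active orbitals, and it gives the shift in (24) for the filled frozen ones. The variables $b_{-1}$ and $b_2$ are independent and become unbiased as $W\to\infty$. By (9), the weights of the two orbitals converge to those of the dimer, which completes the proof of (25).

## References

[1] D. M. Basko, I. L. Aleiner and B. L. Altshuler, Ann. Phys. **321**, 1126 (2006).

[2] L.-N. Wu, A. Schnell, G. De Tomasi, M. Heyl and A. Eckardt, New J. Phys. **21**, 063026 (2019); arXiv:1811.06000.

[3] G. De Tomasi, F. Pollmann and M. Heyl, Phys. Rev. B **99**, 241114 (2019).

[4] N. F. Mott, Phil. Mag. **19**, 835 (1969).

[5] A. Miller and E. Abrahams, Phys. Rev. **120**, 745 (1960).

[6] J. Kurkijärvi, Phys. Rev. B **8**, 922 (1973).

[7] P. A. Lee, Phys. Rev. Lett. **53**, 2042 (1984); R. A. Serota, R. K. Kalia and P. A. Lee, Phys. Rev. B **33**, 8441 (1986).

[8] M. E. Raikh and I. M. Ruzin, Sov. Phys. JETP **68**, 642 (1989).

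[9] A. S. Rodin and M. M. Fogler, Phys. Rev. B **80**, 155435 (2009); arXiv:0909.0320.

[10] P. Caputo and A. Faggionato, Ann. Appl. Probab. **19**, 1459 (2009).

[11] A. Faggionato, arXiv:2301.06318.

[12] T. Nattermann, T. Giamarchi and P. Le Doussal, Phys. Rev. Lett. **91**, 056603 (2003); M. M. Fogler, S. Teber and B. I. Shklovskii, Phys. Rev. B **69**, 035413 (2004).

[13] P. M. Richards, Phys. Rev. B **16**, 1393 (1977).

[14] O. Agam and I. L. Aleiner, Phys. Rev. B **89**, 224204 (2014); arXiv:1404.3981.

[15] J. Z. Imbrie, J. Stat. Phys. **163**, 998 (2016).

[16] H. Spohn, *Large Scale Dynamics of Interacting Particles* (Springer, 1991).

[17] R. Carmona and J. Lacroix, *Spectral Theory of Random Schrödinger Operators* (Birkhäuser, 1990).

[18] É. Le Page, in Lecture Notes in Math. **928**, 258 (Springer, 1982); J. Tsay, Taiwanese J. Math. **3**, 291 (1999); A. Gorodetski and V. Kleptsyn, Adv. Math. **378**, 107522 (2021).

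[19] N. Minami, Commun. Math. Phys. **177**, 709 (1996).

[20] H. Kunz and B. Souillard, Commun. Math. Phys. **78**, 201 (1980); B. Simon and T. Wolff, Commun. Pure Appl. Math. **39**, 75 (1986).

[21] K. Mulmuley, U. V. Vazirani and V. V. Vazirani, Combinatorica **7**, 105 (1987).
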